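\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}\,}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\mathop{\rm Var}\nolimits}
\newcommand{\Cov}{\mathop{\rm Cov}\nolimits}
\newcommand{\F}{{\cal F}}
\newcommand{\G}{{\cal G}}
\newcommand{\cP}{{\cal P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ii}{{\rm i}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{\bf A universal Berry--Esseen bound for allocation models driven by random permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let balls be placed in urns by one or more uniform random permutations, so that each ball is governed by at most $k$ entries, each entry governs at most $k$ balls, and each ball is counted in at most $k$ urns. Give each urn a score in $[-1,1]$, depending in any way on its contents, and let $W$ be the total score. We prove that the Kolmogorov distance from $W$ to the normal is at most $C(k)/\sqrt{\Var W}$. Nothing is assumed about the loads of the urns or the size of the variance. For integer-valued $W$ the rate is optimal, and a CLT holds if and only if the variance diverges. The result applies, for all parameter values, to allocation by complexes, contingency tables with fixed margins, degree counts in random graphs with a fixed number of edges, and edge multiplicities in the configuration model. Models with independent balls are limiting cases.
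\end{abstract}

\section{Introduction}

Many statistics in combinatorial probability are obtained by distributing balls at random among urns, scoring each urn according to what it receives, and adding the scores. If the total is integer-valued with a large standard deviation $\sigma$, then its Kolmogorov distance from the normal is at least of order $1/\sigma$. A basic question is whether, for bounded scores, the distance is always of this order.

The question has been studied most for $n$ independent balls with a common distribution $(p_x)$. For the number of occupied urns, positive answers are due to Englund \cite{Eng} when the urns are equiprobable and to Quine and Robinson \cite{QR} when $n\max_x p_x$ is bounded. Hwang and Janson \cite{HJ} proved a local limit theorem assuming only that $\sigma\to\infty$. Penrose \cite{Pen}, whose paper is our starting point, obtained the rate $1/\sigma$ for the number of singletons when $n\max_xp_x$ is bounded. Urns with any fixed number of balls were treated by Barbour \cite{Bar}, for $n$ large enough in terms of $(p_x)$, and by Bartroff and Goldstein \cite{BG} in the equiprobable case.

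Berry--Esseen bounds are also known in several models where the urns overlap or the balls are dependent. These include coverage by random spheres \cite{GP}, degree counts in the binomial random graph \cite{Gol13,ERTZ}, the lightbulb process \cite{GZ}, and isolated vertices in the random graph with a fixed number of edges \cite{CGR}. Each requires calculations particular to the model, and the optimal rate is generally obtained in a restricted range of parameters.

Among general results, the combinatorial CLT of Hoeffding \cite{Hoe}, with Bolthausen's error bound \cite{Bol84}, covers linear statistics of a random permutation. Goldstein \cite{Gol05} covers counts of local patterns. Nonlinear scores of large urns can be handled when the loads are independent variables conditioned on their sum; see \cite{MJM}. There are also bounds for locally dependent sums \cite{CS} and for functions of independent variables \cite{Chat}. Two difficulties stand in the way of a general answer. Every score may depend on every other, as the vertex degrees of a random graph do. Also, the scores may largely cancel, so that sums of their moments are far greater than $\sigma^2$.

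In this paper we answer the question for a class containing all the urn, graph and coverage models just described. The balls are placed by random permutations, the urns may overlap boundedly, and the scores are arbitrary bounded functions of the contents. The resulting nonlinear combinatorial CLT has an error bound involving only $\sigma$, the bound on the scores, and the amount of overlap.

Our approach uses neither Stein's method nor Poissonization. Every permutation is a product of two involutions. This lets us pass from the symmetric group to cubes of independent signs, on which the scores form a read-$k$ family in the sense of Gavinsky {\em et al.} \cite{GLSS}. On the cube we show that conditional variances are concentrated, with bounds in terms of $\sigma$ alone. Janson \cite{Jan} proved a bound of this kind for $m$-dependent sequences, by an argument that relies on their linear order. A martingale argument then controls the characteristic function. Martingale methods alone lose a logarithm in the Kolmogorov distance \cite{Bol82}. We avoid this loss by discarding boundedly many scores and splitting the rest into five conditionally independent sums.

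\section{Results}

For a random variable $W$ with mean $\mu_W$ and standard deviation $\sigma_W\in(0,\infty)$, put
$$
D_W:=\sup_{z\in\R}\big|P[W\le\mu_W+z\sigma_W]-\Phi(z)\big|,
$$
where $\Phi$ is the standard normal distribution function. Write $[n]:=\{1,\ldots,n\}$.

Let the set $[N]$ of {\em labels} be divided into disjoint {\em packs}, and let $\Gamma$ be the group of permutations of $[N]$ that preserve each pack. Let $\pi$ be uniform on $\Gamma$, so that the packs are shuffled independently.

An {\em allocation scheme of order $k$} has balls $i\in[n]$ and urns $x\in[m]$. Ball $i$ has a fixed set of labels $e_i\subset[N]$. It is counted in a set of urns $U_i(\pi)\subset[m]$, which depends only on the restriction $\pi|_{e_i}$. We require that
$$
|e_i|\le k,\qquad |U_i(\pi)|\le k,\qquad \#\{i:j\in e_i\}\le k
$$
for all $i$, $\pi$ and $j\in[N]$. The {\em content} of urn $x$ is the set $\{(i,\pi|_{e_i}):x\in U_i(\pi)\}$. A family $(f_x,x\in[m])$ of functions on $\Gamma$ is {\em $k$-local} if, for some scheme of order $k$, each $f_x$ is a function of the content of urn $x$. There is no limit on the number of balls in an urn.

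\begin{theo}\label{main}
For each $k$ there is a finite constant $C(k)$ with the following property. Let $(f_x)$ be a $k$-local family of real functions with $|f_x|\le b$, and let $W=\sum_xf_x(\pi)$. If $\sigma_W>0$, then
\begin{equation}\label{upper}
D_W\le C(k)\,b/\sigma_W.
\end{equation}
If $W$ is integer-valued, then also $D_W\ge3/(32\sigma_W+8)$.
\end{theo}

This has the following asymptotic consequences.

\begin{coro}\label{clt}
Consider a sequence of sums $W=\sum_xf_x(\pi)$ of $k$-local real families, with $k$ fixed and $\sigma_W>0$.

{\rm(a)} Suppose the $f_x$ are integer-valued and uniformly bounded. Then $(W-\mu_W)/\sigma_W$ is asymptotically standard normal if and only if $\sigma_W\to\infty$, and in that case $D_W=\Theta(\sigma_W^{-1})$.

{\rm(b)} Without any boundedness assumption, asymptotic normality holds under Lindeberg's condition: with $\bar f_x:=f_x-\E f_x$, for every $\eta>0$,
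$$
\sigma_W^{-2}\sum_x\E\big[\bar f_x^2\,{\bf1}\{|\bar f_x|>\eta\sigma_W\}\big]\to0 .
$$
\end{coro}

Next we give four particular models with dependent balls.

\begin{theo}\label{models}
There is an absolute constant $C$ such that in each model below, for all parameter values and all functions $h_x$ with values in $[-1,1]$, the sum $W=\sum_xh_x(N_x)$ satisfies $D_W\le C/\sigma_W$ whenever $\sigma_W>0$.
\begin{itemize}
\item[{\rm(i)}] {\em Allocation by complexes.} Independent uniform subsets of $[m]$, of any prescribed sizes, are chosen, and $N_x$ is the number that contain $x$.
\item[{\rm(ii)}] {\em Contingency tables.} Two partitions $(R_r)$ and $(S_s)$ of $[N]$ are given, $\pi$ is a uniform permutation of $[N]$, and $N_x=|\pi(R_r)\cap S_s|$ for $x=(r,s)$.
\item[{\rm(iii)}] {\em Random graphs.} A prescribed number of edges is chosen uniformly, without replacement, from any finite graph, and $N_x$ is the resulting degree of vertex $x$.
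\item[{\rm(iv)}] {\em The configuration model.} The half-edges of any degree sequence with even sum are paired uniformly at random, and $N_x$ is the number of edges joining the unordered pair $x$ of (possibly equal) vertices.
\end{itemize}
\end{theo}

Independent balls arise as a limit. Here the urns are regions in an arbitrary space.

\begin{theo}\label{indep}
Let $X_1,\ldots,X_n$ be independent random elements of a measurable space, with any distributions. Let $A_1,\ldots,A_m$ be measurable sets, no point lying in more than $k$ of them. Let $f_x$ be a measurable function of $\{(i,X_i):X_i\in A_x\}$ with $|f_x|\le b$. Then $W=\sum_xf_x$ satisfies \eqref{upper} if $\sigma_W>0$. Countably many regions are allowed if empty regions score zero.
\end{theo}

\begin{coro}\label{geom}
Let $X_1,\ldots,X_n$ be independent points of $\R^d$, and let $r>0$ and $\ell\ge1$. Let $W$ be either $r^{-d}$ times the volume of the union of the radius $r$ balls centred at these points, or the number of components of order $\ell$ in the graph joining points at distance at most $r$. If $\sigma_W>0$, then $D_W\le C/\sigma_W$, where $C$ depends only on $d$ and $\ell$.
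\end{coro}

{\em Remarks.} In model (i), scoring the parity of $N_x$ gives the lightbulb process of \cite{GZ} with an arbitrary switching schedule. The number of empty urns in this model was treated by Vatutin and Mikhailov \cite{VM}. Model (iii) extends the setting of \cite{CGR} to any set of degrees and any host graph. Model (iv) includes the number of edges left after erasing loops and merging multiple edges. In contrast with the CLTs in \cite{AHH,BR}, it needs no condition on the degrees. Corollary \ref{geom} may be compared with \cite{GP,PY}, where the distribution of the points and the limiting regime are restricted.

Locality cannot be weakened to the requirement that a small change in the input alters few scores. If $S$ is a sum of $n$ independent signs, then $|S|=\sum_{x\ge1}{\bf1}\{|S|\ge x\}$ has that property but is not asymptotically normal.

Repeating each term of a binomial count $k$ times shows that $C(k)$ must grow at least linearly. Our proof gives a far larger constant, and we do not determine its true order. Nor do we evaluate $\sigma_W$, which has to be done model by model.

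\section{Lemmas}

Throughout the proofs, $C$ denotes a finite positive constant that depends only on $k$ and may change from line to line. We write $\ph_W(t):=\E e^{\ii t(W-\mu_W)}$.

In Sections 3--5, $\eps=(\eps_1,\ldots,\eps_n)$ is uniform on $\{-1,1\}^n$. We set $\eps_S:=(\eps_j,j\in S)$ and $\F_j:=\sigma(\eps_1,\ldots,\eps_j)$. Functions of $\eps$ take values in a finite-dimensional Euclidean space, unless they are said to be real. Each has a Walsh expansion $G=\sum_{T\subset[n]}\hat G(T)\prod_{j\in T}\eps_j$, and its {\em spectrum} is the collection of $T$ with $\hat G(T)\ne0$. Define the $\F_{j-1}$-measurable function $\partial_jG$ by
$$
\E[G|\F_j]-\E[G|\F_{j-1}]=\eps_j\,\partial_jG .
$$
For real $G$, put $w_j(G):=\E(\partial_jG)^2=\sum_{T:\max T=j}\hat G(T)^2$. These weights sum to $\Var G$, and for $B\subset[n]$,
\begin{equation}\label{weight}
\E\Var(G|\eps_{B^c})=\sum_{T:T\cap B\ne\emptyset}\hat G(T)^2\ge\sum_{j\in B}w_j(G).
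\end{equation}

A finite family $(g_x)$ is {\em read-$k$} if $g_x$ is a function of $\eps_{S_x}$, where each $j$ lies in at most $k$ of the sets $S_x$. It is {\em $k$-partite} if the indices $x$ can be split into $k$ classes so that the sets $S_x$ within each class are disjoint. A {\em read-$k$ sum} is a constant plus the sum of a read-$k$ family with $|g_x|\le1$, and a {\em $k$-partite sum} is defined likewise. Both classes of sums are closed under fixing some of the signs, and under averaging over some of the signs.

Changing one sign alters a read-$k$ sum $G$ by at most $2k$, so $|\partial_jG|\le k$. After adding zero terms, a $k$-partite sum can be written as
\begin{equation}\label{partite}
G={\rm const}+\sum_{i=1}^k\sum_{c\in\cP_i}g_{i,c}(\eps_c),\qquad|g_{i,c}|\le1,
\end{equation}
where $\cP_1,\ldots,\cP_k$ are partitions of $[n]$.

Part (b) of the first lemma is the colouring argument of Erd\H os and Kleitman \cite{EK}.

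\begin{lemm}\label{basic}
Let $(g_x)$ be a read-$k$ family.

{\rm(a)} If the $g_x$ are real, then $\Var\sum_xg_x\le k\sum_x\E g_x^2$.

{\rm(b)} Given $w_1,\ldots,w_n\ge0$, there is $B\subset[n]$ with $\sum_{j\in B}w_j\ge e^{-k}\sum_jw_j$ such that the family is $k$-partite once $\eps_{B^c}$ is fixed.
\end{lemm}
\begin{proof}
A nonempty $T$ is in the spectrum of at most $k$ of the $g_x$, so (a) follows from Parseval and Cauchy--Schwarz. For (b), give each $x$ an independent uniform colour from $[k]$. Let $B$ consist of those $j$ for which the indices $x$ with $j\in S_x$ have distinct colours. Then $P[j\in B]\ge k!/k^k\ge e^{-k}$, so some colouring will do.
\end{proof}

For $c\subset[n]$, let $P_cG:=\E[G|\eps_c]-\E G$. This operator retains exactly the Walsh terms with $\emptyset\ne T\subset c$. Expanding the fourth power shows that independent centred vectors $Y_c$ satisfy
\begin{equation}\label{ros}
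\E\Big|\sum_cY_c\Big|^4\le3\Big(\sum_c\E|Y_c|^2\Big)^2+\sum_c\E|Y_c|^4 .
\end{equation}
The next lemma is a simple case of the $L^p$ boundedness of Hoeffding projections, due to Bourgain \cite{Bou}.

\begin{lemm}\label{proj}
Let $\cP$ be a partition of $[n]$ and $\Pi:=\sum_{c\in\cP}P_c$. Then
$$
\sum_{c\in\cP}\E|P_cG|^2\le\E|G-\E G|^2,\quad
\sum_{c\in\cP}\E|P_cG|^4\le3\E|G|^4,\quad
\|\Pi G\|_4\le2\|G\|_4 .
$$
\end{lemm}
\begin{proof}
The first bound is Bessel's inequality. For vectors $a,h$ and $y=\la a,h\ra$,
$$
|a+h|^4-|a|^4-4|a|^2y=2|a|^2|h|^2+(2y+|h|^2)^2\ge6y^2+4y|h|^2+|h|^4\ge|h|^4/3 .
$$
Reveal the cells of $\cP$ one at a time, and let $\Delta_c$ be the resulting martingale differences of $G$. The last display gives $\sum_c\E|\Delta_c|^4\le3\E|G|^4$. Since $P_cG=\E[\Delta_c|\eps_c]$, the second bound follows. By \eqref{ros}, $\E|\Pi G|^4\le6\E|G|^4$.
\end{proof}

The following lemma is what allows for cancellation. Its right hand side involves no moments of individual terms.

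\begin{lemm}\label{fourth}
Let $\Psi=G+h$, where $G$ is a $k$-partite sum and $h$ is any function of $\eps$ with $|h|\le1$. Then
\begin{equation}\label{strong}
\E|\Psi|^4\le C\big(\E|\Psi|^2+(\E|\Psi|^2)^2\big).
\end{equation}
\end{lemm}
\begin{proof}
We prove \eqref{strong} by induction on $k\ge0$, together with the weaker bound
\begin{equation}\label{weak}
\|\Psi\|_4\le C(\|\Psi\|_2+1).
\end{equation}
For $k=0$, $G$ is constant and \eqref{weak} is clear.

First we show that \eqref{weak} implies \eqref{strong} for the same $k$. We may assume $\E|\Psi|^2<1$. Let $y_j:=\E[|\Psi|^2|\F_j]$, and let $\tau$ be the first $j$ with $y_j\ge1$, or $\infty$ if there is none. Given $\F_{j-1}$, the two possible values of $\sqrt{y_j}$ differ by at most $2k+2$, and the smaller is at most $\sqrt{y_{j-1}}$. So on $\{\tau\le n\}$ we have $1\le y_\tau\le(2k+3)^2$, and \eqref{weak}, applied to the remaining signs, gives
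$$
\E[|\Psi|^4|\F_\tau]\le C\le C\,\E[|\Psi|^2|\F_\tau].
$$
On $\{\tau=\infty\}$ we have $|\Psi|^2=y_n<1$. Hence $\E|\Psi|^4\le C\E|\Psi|^2$.

Next we show that \eqref{strong} for $k-1$ implies \eqref{weak} for $k$. By the triangle inequality we may take $h=0$ and $\E G=0$. With $G$ as in \eqref{partite}, let $\Pi_i:=\sum_{c\in\cP_i}P_c$. These projections commute, and $\prod_i(1-\Pi_i)G=0$. Thus $G=\sum_i\prod_{l<i}(1-\Pi_l)\Pi_iG$, and by Lemma \ref{proj},
$$
\|G\|_4\le3^k\max_i\|\Pi_iG\|_4 .
$$
For $c\in\cP_i$,
$$
P_cG={\rm const}+g_{i,c}+\sum_{l\ne i}\sum_{d\in\cP_l}\E[g_{l,d}|\eps_{c\cap d}],
$$
which is a $(k-1)$-partite sum plus a function bounded by 1. So $\E|P_cG|^4\le C(v_c+v_c^2)$, where $v_c:=\E|P_cG|^2$. Since $\sum_{c\in\cP_i}v_c\le\|G\|_2^2$, \eqref{ros} gives $\E|\Pi_iG|^4\le C(\|G\|_2^2+\|G\|_2^4)$, and \eqref{weak} follows.
\end{proof}

Finally we need a way to remove conditioning; arguments of this type appear in \cite{Bar}. Write $D_{W|\G}$ for the quantity $D_W$ computed under the conditional law given $\G$, with the value 1 when the conditional variance vanishes.

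\begin{lemm}\label{mix}
Let $\sigma=\sigma_W>0$.

{\rm(a)} Put $M:=\E[W|\G]$, $V:=\Var(W|\G)$ and $v:=\E V$. Suppose that $v>0$, that $\Var V\le A^2\sigma^2$, and that $|\ph_M(t)-e^{-t^2\sigma_M^2/2}|\le At^2\sigma$ for all $t$. Then $D_W\le\E D_{W|\G}+3A\sigma/v$.

{\rm(b)} If $|W-W^*|\le h$ for a constant $h\le\sigma/2$, then $D_W\le D_{W^*}+7h/\sigma$.
\end{lemm}
\begin{proof}
The Kolmogorov distance between $N(0,v')$ and $N(0,v)$ is at most $2|v'-v|/v$. This is trivial if $|v'-v|\ge v/2$, and otherwise follows from the mean value theorem.

For (a), let $Z$ be an independent standard normal variable, and compare in turn $W$, $M+\sqrt VZ$, $M+\sqrt vZ$ and $\mu_W+\sigma Z$. The first two distances are at most $\E D_{W|\G}$ and $2\E|V-v|/v\le2A\sigma/v$. Since $\sigma^2=\sigma_M^2+v$, Fourier inversion bounds the third by $(2\pi)^{-1}\int A\sigma|t|e^{-t^2v/2}dt\le A\sigma/v$.

For (b), the means differ by at most $h$, and so do the standard deviations. The shifts cost at most $2h/(\sigma\sqrt{2\pi})$, and the change of variance at most $6h/\sigma$.
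\end{proof}

\section{The case of independent signs: variance estimates}

We first rewrite a $k$-partite sum so that its terms no longer cancel.

\begin{lemm}\label{decomp}
Let $G$ be a $k$-partite sum and $v:=\E|G-\E G|^2$. There are partitions $\cP_I$ of $[n]$, indexed by the nonempty $I\subset[k]$, and centred functions $\psi_{I,c}$ of $\eps_c$ for $c\in\cP_I$, with pairwise disjoint spectra, such that
$$
G-\E G=\sum_{I,c}\psi_{I,c},\qquad\|\psi_{I,c}\|_4\le C,\qquad\sum_{I,c}\E|\psi_{I,c}|^4\le Cv .
$$
\end{lemm}
\begin{proof}
Let $\cP_I$ be the common refinement of the partitions $\cP_i$, $i\in I$, in \eqref{partite}. Put
$$
Q_I:=\prod_{i\in I}\Pi_i\prod_{l\notin I}(1-\Pi_l),\qquad\psi_{I,c}:=Q_IP_cG .
$$
The operator $Q_IP_c$ retains those nonempty $T\subset c$ that lie in a cell of $\cP_i$ precisely when $i\in I$. Each nonempty $T$ in the spectrum of $G$ is retained by exactly one pair $(I,c)$, which gives the decomposition.

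By Lemma \ref{proj}, $Q_I$ has norm at most $3^k$ on $L^4$. Also $Q_IP_c$ annihilates $g_{l,d}$ unless $l\in I$ and $d\supset c$. At most $k$ terms survive, so $\|\psi_{I,c}\|_4\le2k3^k$.

On the other hand, $P_cG$ is a $k$-partite sum. With $v_c:=\E|P_cG|^2$, Lemma \ref{fourth} gives $\E|\psi_{I,c}|^4\le C(v_c+v_c^2)$. Using this when $v_c\le1$, and the previous bound otherwise, we get $\E|\psi_{I,c}|^4\le Cv_c$. Finally, $\sum_{c\in\cP_I}v_c\le v$ for each $I$.
\end{proof}

Call $F=\sum_{c\in\cP}F_c$ an {\em $(a,v)$-regular sum} if $\cP$ is a partition of $[n]$, each $F_c$ is a centred function of $\eps_c$, and for all vectors $u$,
$$
\|F_c\|_4\le a,\quad\sum_c\E|F_c|^2\le v,\quad\sum_c\E|F_c|^4\le a^2v,\quad\sum_c\E\la F_c,u\ra^2\le a^2|u|^2 .
$$

\begin{lemm}\label{bilin}
If $G-\E G$ is the sum of at most $2^k$ $(a,v)$-regular sums, then $\Var|G|^2\le Ca^2(v+|\E G|^2)$.
\end{lemm}
\begin{proof}
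Let $F=\sum_{c\in\cP}F_c$ and $H=\sum_{d\in\cP'}H_d$ be $(a,v)$-regular. Then $\Var\la\E G,F\ra\le a^2|\E G|^2$. On expanding $|G|^2$, it therefore suffices to prove that $\Var\la F,H\ra\le40a^2v$.

Put $Y_{cd}:=\la F_c,H_d\ra$ and $R_{cd}:=Y_{cd}-\E Y_{cd}-P_cY_{cd}-P_dY_{cd}$. Then
\begin{equation}\label{three}
\la F,H\ra-\E\la F,H\ra=\sum_{c,d}R_{cd}+\sum_cP_c\la F_c,H\ra+\sum_dP_d\la F,H_d\ra .
\end{equation}
We have $|\hat R_{cd}(T)|\le|\hat Y_{cd}(T)|$. A set $T$ in the spectrum of $R_{cd}$ is nonempty, and either lies in $c\cap d$, or lies in $c\cup d$ but in neither $c$ nor $d$. For given $T$, the first alternative holds for at most one pair $(c,d)$. The second holds for at most two, since one of $c,d$ must contain $\min T$ and then determines the other. Hence $\E(\sum R_{cd})^2\le3\sum\E Y_{cd}^2$.

Now $\sum Y_{cd}^2=\la\sum_cF_c\otimes F_c,\sum_dH_d\otimes H_d\ra$. By independence,
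$$
\E\Big|\sum_cF_c\otimes F_c\Big|^2=\sum_{c,c'}\E\la F_c,F_{c'}\ra^2\le\sum_c\E|F_c|^4+a^2\sum_{c'}\E|F_{c'}|^2\le2a^2v,
$$
and likewise for $H$. So the first sum in \eqref{three} has second moment at most $6a^2v$.

The terms of the second sum are orthogonal, and $P_c\la F_c,H\ra$ is the centred version of $\la F_c,P_cH\ra$. For fixed $c$, the $P_cH_d$ are independent and centred. By \eqref{ros}, Cauchy--Schwarz and Lemma \ref{proj}, the second moment of this sum is at most
\begin{align*}
\sum_c\|F_c\|_4^2\|P_cH\|_4^2
&\le\sqrt3\,a^2\sum_c\E|P_cH|^2+\Big(\sum_c\E|F_c|^4\Big)^{1/2}\Big(\sum_{c,d}\E|P_cH_d|^4\Big)^{1/2}\\
&\le2\sqrt3\,a^2v .
\end{align*}
The third sum is bounded in the same way, and $3(6+4\sqrt3)<40$.
\end{proof}

\begin{prop}\label{quad}
{\rm(a)} Let $(g_x)$ be a read-$k$ family such that $|\sum_xt_xg_x(\eps)|^2\le A\sum_xt_x^2$ for all $\eps$ and all real numbers $t_x$. Then $G:=\sum_xg_x$ satisfies
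$$
\Var|G|^2\le CA\,\E|G|^2 .
$$

{\rm(b)} If $W$ is a real read-$k$ sum, $B\subset[n]$ and $V=\Var(W|\eps_{B^c})$, then $\Var V\le C\,\E V$.
\end{prop}
\begin{proof}
(a) By scaling, take $A=1$. Then $|g_x|\le1$, and by duality $\sum_x\la g_x,u\ra^2\le|u|^2$. Suppose first that the family is $k$-partite. In the notation of Lemma \ref{decomp}, by Lemma \ref{basic}(a),
$$
\sum_{I,c}\E\la\psi_{I,c},u\ra^2=\Var\la G,u\ra\le k|u|^2 .
$$
So each $\sum_c\psi_{I,c}$ is $(C,v)$-regular, and Lemma \ref{bilin} gives the result.

In general, choose $B$ by Lemma \ref{basic}(b) with weights $w_j(|G|^2)$. By \eqref{weight} and the partite case,
$$
\Var|G|^2\le e^k\,\E\Var(|G|^2\mid\eps_{B^c})\le C\,\E|G|^2 .
$$

(b) Let $f_x$ be the terms of $W$. For fixed $\eps_{B^c}$, regard $f_x-\E[f_x|\eps_{B^c}]$ as an element $g_x(\eps_{B^c})$ of the Euclidean space $L^2(\{-1,1\}^B)$. Then $(g_x)$ is read-$k$ and $V=|\sum_xg_x|^2$. By Lemma \ref{basic}(a), part (a) applies with $A=k$.
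\end{proof}

For real $Y$, let $Q(Y):=\sum_j(\partial_jY)^2$. This depends on the order in which the signs are revealed, and has mean $\Var Y$.

\begin{prop}\label{bracket}
Let $W,W'$ be real read-$k$ sums with the same sets $S_x$, and let $s^2:=\Var W+\Var W'$. The signs can be ordered so that $\Var Q(Y)\le Cs^2$ for every $Y=pW+p'W'$ with $|p|+|p'|\le1$.
\end{prop}
\begin{proof}
We first show that for a real $k$-partite sum $Y$, in any order,
\begin{equation}\label{Qpart}
\Var Q(Y)\le C\Var Y .
\end{equation}
Write $\nabla Y:=(\partial_jY)_{j\in[n]}$, so that $Q(Y)=|\nabla Y|^2$. For centred real $\psi$ we have $\|\nabla\psi\|_2=\|\psi\|_2$, and Burkholder's square function inequality \cite{Bur} states that $\|\nabla\psi\|_4\le C\|\psi\|_4$ with an absolute constant.

Decompose $Y$ by Lemma \ref{decomp}, with $v=\Var Y$, and put $F_{I,c}:=\nabla\psi_{I,c}-\E\nabla\psi_{I,c}$. This vector is a function of $\eps_c$, and its coordinates outside $c$ vanish. Hence $\E\la F_{I,c},u\ra^2\le C\sum_{j\in c}u_j^2$. So each $\sum_cF_{I,c}$ is $(C,v)$-regular. Since $|\E\nabla Y|^2\le v$, Lemma \ref{bilin} gives \eqref{Qpart}.

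For the general case we use induction on $n$, and may assume $s>0$. Choose a set $B$ by Lemma \ref{basic}(b) with weights $w_j(W)+w_j(W')$. It is nonempty, and we put its signs last. Then
$$
Q(Y)=Q(\E[Y|\eps_{B^c}])+Q_B,\qquad Q_B:=\sum_{j\in B}(\partial_jY)^2 .
$$
Given $\eps_{B^c}$, the mean of $Q_B$ is $V:=\Var(Y|\eps_{B^c})$, and by \eqref{Qpart} its variance is at most $CV$. By Proposition \ref{quad}(b), $\Var Q_B\le C\E V+\Var V\le C_0^2s^2$ for some $C_0=C_0(k)$.

By \eqref{weight}, the variances of the read-$k$ sums $\E[W|\eps_{B^c}]$ and $\E[W'|\eps_{B^c}]$ add up to at most $(1-e^{-k})s^2$. Order $B^c$ by the induction hypothesis, taken with the constant $(2e^kC_0)^2$. The standard deviation of $Q(Y)$ is then at most
$$
2e^kC_0(1-e^{-k})^{1/2}s+C_0s\le2e^kC_0s .\qedhere
$$
\end{proof}

\section{The case of independent signs: normal approximation}

The second estimate below, which involves two sums, is the one that will carry over to permutations.

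\begin{prop}\label{cf}
Let $W,W'$ be real read-$k$ sums with $\E W'=0$. Put $\sigma:=\sigma_W$, $s^2:=\Var W+\Var W'$ and $\kappa:=\Cov(W,W')$. Then for all real $t$,
\begin{align}
|\ph_W(t)-e^{-t^2\sigma^2/2}|&\le Ct^2\sigma,\label{cf1}\\
\big|\E[W'e^{\ii tW}]-\ii t\kappa\,\E e^{\ii tW}\big|&\le C|t|s(1+t^2s^2).\label{cf2}
\end{align}
\end{prop}
\begin{proof}
We may take $\E W=0$. It suffices to prove \eqref{cf1} with $s$ in place of $\sigma$ on the right, since we can then choose $W'=0$. The two left hand sides are at most $\min(2,t^2s^2)$ and $|t|s^2$ respectively. So we may assume $s\ge1$ and $t^2s\le1$.

By adding zero terms and doubling $k$, we may suppose that $W$ and $W'$ use the same sets. Order the signs by Proposition \ref{bracket}. Put $a_j:=\partial_jW$, $a'_j:=\partial_jW'$, and
$$
M_j:=\E[W|\F_j],\quad M'_j:=\E[W'|\F_j],\quad q_j:=\sum_{l\le j}a_l^2,\quad q'_j:=\sum_{l\le j}a_la'_l .
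$$
Since $q'_n=Q(\frac{W+W'}2)-Q(\frac{W-W'}2)$, we have
\begin{equation}\label{qb}
\|q_n-\sigma^2\|_2+\|q'_n-\kappa\|_2\le Cs,\qquad\|Q(W)+Q(W')\|_2\le Cs^2 .
\end{equation}
Define
$$
\lambda_j:=e^{-t^2(\sigma^2-q_j)_+/2},\qquad Y_j:=\lambda_je^{\ii tM_j},\qquad r_j:=|\lambda_j\cos(ta_j)-\lambda_{j-1}| .
$$
As $\lambda_j$ is $\F_{j-1}$-measurable, $|\E[Y_j|\F_{j-1}]-Y_{j-1}|=r_j$. We can write $\lambda_{j-1}=\lambda_je^{-t^2v_j/2}$, where $0\le v_j\le a_j^2$ and $\sum_j(a_j^2-v_j)=(q_n-\sigma^2)_+$. Using $|\cos y-e^{-y^2/2}|\le y^4/8$ and $|a_j|\le k$, we obtain
$$
\sum_jr_j\le k^2t^4q_n+t^2|q_n-\sigma^2|,\qquad\mbox{so}\qquad\Big\|\sum_jr_j\Big\|_2\le Ct^2s .
$$
Also $Y_0=e^{-t^2\sigma^2/2}$ and $|Y_n-e^{\ii tW}|\le t^2|q_n-\sigma^2|$. This proves \eqref{cf1}.

For \eqref{cf2}, put $L_j:=M'_j+\ii t(\kappa-q'_j)$. Then
$$
\E[L_jY_j|\F_{j-1}]=\lambda_je^{\ii tM_{j-1}}\big\{L_{j-1}\cos(ta_j)+\ii a'_j(\sin(ta_j)-ta_j\cos(ta_j))\big\}.
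$$
This differs from $L_{j-1}Y_{j-1}$ by at most $|L_{j-1}|r_j+|a'_j||ta_j|^3$. Doob's inequality and \eqref{qb} give $\|\max_j|L_j|\|_2\le Cs(1+|t|s)$. Summing over $j$,
$$
\big|\E[L_nY_n]-\ii t\kappa e^{-t^2\sigma^2/2}\big|\le Ct^2s^2(1+|t|s)+C|t|^3s^2 .
$$
Moreover,
$$
\E|L_nY_n-W'e^{\ii tW}|\le t^2\,\E|W'(q_n-\sigma^2)|+|t|\,\E|q'_n-\kappa|\le C(t^2s^2+|t|s).
$$
By \eqref{cf1}, replacing $e^{-t^2\sigma^2/2}$ by $\E e^{\ii tW}$ costs at most $C|t|^3s^3$. Each of these errors is at most $C|t|s(1+t^2s^2)$.
\end{proof}

\begin{lemm}\label{decay}
If $W$ is a real read-$k$ sum and $\sigma_W^{-2/3}\le|t|\le1$, then $|\ph_W(t)|\le C|t|^{1/2}$.
\end{lemm}
\begin{proof}
Let $y:=|t|^{-3/2}\le\sigma_W$ and $\sigma_j^2:=\Var(W|\F_j)$. Then $\sigma_n=0$. Also $\sigma_j\ge\sigma_{j-1}-2k$, since freezing $\eps_j$ changes $W$ by at most $2k$. So at the first time $\tau\ge0$ with $\sigma_\tau\le y+2k$, we have $\sigma_\tau\ge y$. Applying \eqref{cf1} conditionally on $\F_\tau$ gives
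$$
|\ph_W(t)|\le e^{-t^2y^2/2}+Ct^2(y+2k)\le C|t|^{1/2}.\qedhere
$$
\end{proof}

We now pass to the Kolmogorov distance. As in \cite{Bol84}, we bound the best constant in terms of itself.

\begin{prop}\label{cube}
Every real read-$k$ sum $W$ with $\sigma_W>0$ satisfies $D_W\le C/\sigma_W$.
\end{prop}
\begin{proof}
Let $\Lambda$ be the supremum of $\sigma_WD_W$ over such sums on at most $n$ signs. It is finite, since $\sigma_W\le k\sqrt n$. We shall show that for every such $W$ and every $\delta\in(0,1]$,
\begin{equation}\label{boot}
\sigma_WD_W\le C_1(\delta^{-1}+\delta^{1/2}\Lambda),
\end{equation}
where $C_1\ge1$ depends only on $k$. The choice $\delta=(2C_1)^{-2}$ then gives $\Lambda\le8C_1^3$, whatever $n$ is. In proving \eqref{boot}, we may assume that $\sigma:=\sigma_W$ exceeds any given constant depending only on $k$.

{\em Step 1: splitting the sum.} Write $w(B):=\sum_{j\in B}w_j(W)$, and set $\theta:=5^{-k-1}$ and $\eta:=\theta^2/(40(k+1))$. Call $x$ {\em heavy} if $w(S_x)>\eta\sigma^2$, and {\em light} otherwise. Since $\sum_xw(S_x)\le k\sigma^2$, at most $k/\eta$ indices are heavy. Let $W^*$ be $W$ with the heavy terms deleted, so that $|W-W^*|\le C$.

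Give each light $x$, and each $j\in[n]$, an independent uniform colour from $[5]$. Let $B_i$ be the set of $j$ such that $j$, and every light $x$ with $j\in S_x$, has colour $i$. Then $\E w(B_i)\ge\theta\sigma^2$. For $j\ne j'$, the events $\{j\in B_i\}$ and $\{j'\in B_i\}$ are independent unless some light $S_x$ contains both $j$ and $j'$. Since also $w_j(W)\le k^2\le\eta\sigma^2$, we get
$$
\Var w(B_i)\le(k+1)\eta\sigma^4=\theta^2\sigma^4/40 .
$$
By Chebyshev's inequality, $P[w(B_i)<\theta\sigma^2/2]\le1/10$. So we can fix a colouring with $w(B_i)\ge\theta\sigma^2/2$ for all five $i$.

Let $\G$ be generated by the signs outside $B_1\cup\cdots\cup B_5$, and let $W_i$ be the sum of the light terms of colour $i$. The sets $B_i$ are disjoint, and $W_i$ involves no sign in $B_l$ for $l\ne i$. Thus $W_1,\ldots,W_5$ are conditionally independent given $\G$, and
$$
V_i:=\Var(W_i|\G)=\Var(W^*|\eps_{B_i^c}).
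$$
By \eqref{weight} and the triangle inequality, $w(B_i)^{1/2}-C\le(\E V_i)^{1/2}\le\sigma+C$. Hence $\theta\sigma^2/4\le\E V_i\le2\sigma^2$. By Proposition \ref{quad}(b) and Chebyshev's inequality, with probability at least $1-C/\sigma^2$,
\begin{equation}\label{good}
\theta\sigma^2/8\le V_i\le3\sigma^2,\qquad i=1,\ldots,5 .
\end{equation}

{\em Step 2: the conditional distribution.} Condition on an atom of $\G$ on which \eqref{good} holds. Each $W_i$ is then a read-$k$ sum. Let $\ph_i$ be its centred characteristic function, and put
$$
\Delta(t):=\Big|\prod_{i=1}^5\ph_i(t)-\prod_{i=1}^5e^{-t^2V_i/2}\Big| .
$$
Esseen's smoothing inequality (\cite{Fel}, Section XVI.3) gives
\begin{equation}\label{ess}
D_{W^*|\G}\le\frac1\pi\int_{-\delta}^\delta\frac{\Delta(t)}{|t|}\,dt+\frac{24}{\pi\delta\,(2\pi\sum_iV_i)^{1/2}} .
\end{equation}
Set $\gamma(t):=e^{-\theta\sigma^2t^2/16}$ and $t_0:=(\theta\sigma^2/8)^{-1/3}$. By \eqref{cf1} and \eqref{good},
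$$
\Delta(t)\le Ct^2\sigma(\gamma(t)+Ct^2\sigma)^4\le Ct^2\sigma\gamma(t)+C(t^2\sigma)^5 .
$$
So the range $|t|\le t_0$ contributes at most $C\sigma^{-1}+C\sigma^{-5/3}$ to the integral.

For $t_0<|t|\le\delta$, apply Lemma \ref{decay} to $\ph_3,\ph_4,\ph_5$ to get
$$
\Delta(t)/|t|\le C\delta^{1/2}|\ph_1(t)\ph_2(t)|+\gamma(t)/|t| .
$$
The last term has integral at most $C/\sigma$ over $|t|>t_0$. By the definition of $\Lambda$, the variable $W_i$ falls in any unit interval with probability at most $C(\Lambda+1)/\sigma$. The same is then true of the difference $\xi$ of two independent copies of $W_i$. Hence
$$
\int_{-1}^1|\ph_i|^2dt\le2\int_{-2}^2\Big(1-\frac{|t|}2\Big)|\ph_i|^2dt=4\,\E\frac{\sin^2\xi}{\xi^2}\le\frac{C(\Lambda+1)}\sigma .
$$
By Cauchy--Schwarz and \eqref{ess}, on the event \eqref{good} we have $D_{W^*|\G}\le C(\delta^{-1}+\delta^{1/2}\Lambda)/\sigma$.

{\em Step 3: removing the conditioning.} Apply Lemma \ref{mix}(a) to $W^*$. Its hypotheses hold with $A=C$, by Proposition \ref{quad}(b) and by \eqref{cf1} for the read-$k$ sum $\E[W^*|\G]$. Also $v\ge\theta\sigma^2/4$. Hence $D_{W^*}\le C(\delta^{-1}+\delta^{1/2}\Lambda)/\sigma$, and Lemma \ref{mix}(b) gives \eqref{boot}.
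\end{proof}

\section{Proof of Theorem \ref{main}}

We return to a uniform element $\pi$ of $\Gamma$. A {\em $k$-local sum} is a constant plus the sum of a $k$-local real family with $|f_x|\le1$. For a function $G$ on $\Gamma$ and $\rho\in\Gamma$, write $G_\rho(\pi):=G(\pi\rho)$.

If $W$ is a $k$-local sum, then so is $W_\rho$: replace each $e_i$ by $\rho(e_i)$. The sum or difference of a $k$-local sum and a $k'$-local sum is $(k+k')$-local: take the disjoint union of the two schemes.

Let $\alpha\in\Gamma$ be an involution, possibly the identity. It is a product of disjoint transpositions $\tau_1,\ldots,\tau_r\in\Gamma$. For $\eps\in\{-1,1\}^r$, let $\alpha^\eps$ be the product of those $\tau_l$ with $\eps_l=-1$. These products form a subgroup, and we let $\G_\alpha$ be the $\sigma$-algebra generated by its left cosets. Given $\G_\alpha$, we have $\pi=\pi_0\alpha^\eps$ with $\pi_0$ fixed and $\eps$ uniform. Note that
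\begin{equation}\label{anti}
\E[G-G_\alpha|\G_\alpha]=0 .
\end{equation}

\begin{lemm}\label{closure}
Let $(f_x)$ be $k$-local, let $\alpha\in\Gamma$ be an involution, and put $K:=k^22^{k+1}$.

{\rm(a)} For each fixed $\pi$, the functions $\eps\mapsto f_x(\pi\alpha^\eps)$ form a read-$K$ family.

{\rm(b)} The vector-valued functions $\pi\mapsto(f_x(\pi\alpha^\eps))_{\eps\in\{-1,1\}^r}$ form a $K$-local family.
\end{lemm}
\begin{proof}
Let $J_i$ be the set of $l$ such that $\tau_l$ moves a label in $e_i$. Then $|J_i|\le k$, and each $l$ lies in at most $2k$ of the sets $J_i$. For fixed $\pi$, the restriction $(\pi\alpha^\eps)|_{e_i}$ depends only on $\eps_{J_i}$. So $U_i^*(\pi):=\bigcup_\eps U_i(\pi\alpha^\eps)$ has at most $k2^k$ elements. For (a), take $S_x$ to be the union of the $J_i$ with $x\in U_i^*(\pi)$.

For (b), use the scheme with label sets $e_i\cup\alpha(e_i)$ and urn sets $U_i^*$. It has order at most $K$. The restriction of $\pi$ to $e_i\cup\alpha(e_i)$ determines $(\pi\alpha^\eps)|_{e_i}$ for every $\eps$. So the new content of urn $x$ at $\pi$ determines its old content at every $\pi\alpha^\eps$.
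\end{proof}

Every $\rho\in\Gamma$ is a product $\alpha\beta$ of two involutions in $\Gamma$. Indeed, on each of its cycles $\rho$ is a rotation, and hence a product of two reflections. We use this fact twice.

\begin{lemm}\label{poin}
For every real function $G$ on $\Gamma$ there is an involution $\alpha\in\Gamma$ with $\Var G\le8\,\E\Var(G|\G_\alpha)$.
\end{lemm}
\begin{proof}
The average of $\|G-G_\rho\|_2^2$ over $\rho\in\Gamma$ is $2\Var G$. So for some $\rho=\alpha\beta$,
$$
(2\Var G)^{1/2}\le\|G-G_\alpha\|_2+\|G_\alpha-G_{\alpha\beta}\|_2=\|G-G_\alpha\|_2+\|G-G_\beta\|_2 .
$$
Relabel so that the first term on the right is the larger. Since $\E[G|\G_\alpha]$ is unchanged by $\pi\mapsto\pi\alpha$, that term is at most $2\|G-\E[G|\G_\alpha]\|_2$.
\end{proof}

\begin{lemm}\label{pvar}
If $W$ is a $k$-local sum, $\alpha\in\Gamma$ is an involution and $V=\Var(W|\G_\alpha)$, then $\Var V\le C\,\E V$.
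\end{lemm}
\begin{proof}
Let $g_x(\pi)\in L^2(\{-1,1\}^r)$ be the function $\eps\mapsto f_x(\pi\alpha^\eps)$ minus its mean. Then $V=|\sum_xg_x|^2$. By Lemmas \ref{closure}(a) and \ref{basic}(a), $|\sum_xt_xg_x(\pi)|^2\le K\sum_xt_x^2$ for every $\pi$. By Lemma \ref{closure}(b), the family $(g_x)$ is $K$-local.

Choose an involution $\beta$ by applying Lemma \ref{poin} to $V$. On each atom of $\G_\beta$, the family $(g_x)$ is read-$K'$ with $K'$ depending only on $k$, again by Lemma \ref{closure}(a). Proposition \ref{quad}(a) now gives $\Var V\le8\,\E\Var(V|\G_\beta)\le C\,\E V$.
\end{proof}

\begin{lemm}\label{pcf}
Every $k$-local sum $W$ satisfies \eqref{cf1}.
\end{lemm}
\begin{proof}
We may assume that $\E W=0$ and $\sigma\ge1$. Fix $\rho=\alpha\beta$. Then
$$
W-W_\rho=(W-W_\beta)+(W_\beta-(W_\beta)_\alpha).
$$
Let $F$ be either of the two differences on the right, and let $\G$ be $\G_\beta$ for the first and $\G_\alpha$ for the second. Then $F$ is a $2k$-local sum with $\Var F\le4\sigma^2$, and $\E[F|\G]=0$ by \eqref{anti}. Put
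\begin{align*}
s^2&:=\Var(W|\G)+\Var(F|\G),\\
\kappa&:=\Cov(W,F|\G)=\tfrac14\big(\Var(W+F|\G)-\Var(W-F|\G)\big).
\end{align*}
Then $\E\kappa=\E[FW]$. By Lemma \ref{pvar}, $\Var\kappa\le C\sigma^2$ and $\E s^4\le C\sigma^4$.

By Lemma \ref{closure}(a), we can apply \eqref{cf2} conditionally on $\G$, with $W'=F$. Take expectations, and then replace $\kappa$ by its mean at a cost of $C|t|\sigma$. This gives
$$
\big|\E[Fe^{\ii tW}]-\ii t\,\E[FW]\,\ph_W(t)\big|\le C|t|\sigma(1+t^2\sigma^2).
$$
The expression inside the modulus is linear in $F$, so a bound of the same form holds for $F=W-W_\rho$. The average of $W_\rho$ over $\rho\in\Gamma$ is identically zero, so it also holds for $F=W$. That is,
$$
|\ph_W'(t)+t\sigma^2\ph_W(t)|\le C|t|\sigma(1+t^2\sigma^2).
$$
Integrating, we obtain for $t>0$ that
$$
|\ph_W(t)-e^{-t^2\sigma^2/2}|\le C\int_0^t\big(u\sigma+t^2\sigma\cdot u\sigma^2\big)e^{-(t^2-u^2)\sigma^2/2}du\le Ct^2\sigma .
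$$
The case $t<0$ follows by conjugation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For \eqref{upper} we may take $b=1$ and $\sigma:=\sigma_W\ge1$. By Lemma \ref{poin}, choose $\alpha$ so that $V:=\Var(W|\G_\alpha)$ has mean $v\ge\sigma^2/8$. By Lemma \ref{closure}(a), Proposition \ref{cube} and Lemma \ref{pvar},
$$
\E D_{W|\G_\alpha}\le P[V<v/2]+C/\sqrt v\le C/\sigma .
$$
By Lemma \ref{closure}(b), $M:=\E[W|\G_\alpha]$ is a $K$-local sum, and $\sigma_M\le\sigma$. So Lemmas \ref{pvar} and \ref{pcf} verify the hypotheses of Lemma \ref{mix}(a) with $A=C$, and \eqref{upper} follows.

The lower bound is standard; compare \cite{Eng,Pen}. By Chebyshev's inequality, an integer-valued $W$ puts mass at least $3/4$ on at most $4\sigma_W+1$ points. Since $D_W$ is at least half the largest atom, the bound follows.
\end{proof}

\section{Proof of Theorems \ref{models} and \ref{indep} and the corollaries}

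\begin{proof}[Proof of Corollary \ref{clt}]
Asymptotic normality is equivalent to $D_W\to0$, so (a) follows from Theorem \ref{main}.

For (b), Lemmas \ref{poin}, \ref{closure}(a) and \ref{basic}(a) show that any $k$-local real family satisfies $\Var\sum_xg_x\le8K\sum_x\E g_x^2$. Choose $\eta\to0$ so slowly that the Lindeberg expression still tends to zero, and put $W^*:=\sum_x\bar f_x{\bf1}\{|\bar f_x|\le\eta\sigma_W\}$. Then $\Var(W-W^*)=o(\sigma_W^2)$, so $\sigma_{W^*}\sim\sigma_W$. By Theorem \ref{main}, $D_{W^*}\le C\eta\sigma_W/\sigma_{W^*}\to0$. Slutsky's theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{models}]
In each case $N_x$ is the number of balls in urn $x$ for a scheme of order at most 2.

In (i), take one pack, a copy of $[m]$, for each subset. For a subset of size $r$, each of the first $r$ labels $j$ of its pack is a ball, counted in the urn corresponding to $\pi(j)$.

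In (ii), each label $j$ is a ball, counted in the urn $(r,s)$ with $j\in R_r$ and $\pi(j)\in S_s$.

In (iii), the labels are the edges of the host graph. The prescribed number of labels $j$ are balls, each counted at the two endpoints of $\pi(j)$.

In (iv), the labels are the half-edges. Ball $i$ has $e_i=\{2i-1,2i\}$, and is counted at the pair of vertices owning $\pi(2i-1)$ and $\pi(2i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{indep}]
The bound \eqref{upper} is preserved under convergence in distribution of uniformly bounded variables to a nondegenerate limit.

Suppose first that each $X_i$ takes finitely many values, with rational probabilities of common denominator $L$. Take $n$ packs of size $L$, let $e_i$ consist of one label from the $i$th pack, and realize $X_i$ as a function of $\pi|_{e_i}$. With $U_i:=\{x:X_i\in A_x\}$, Theorem \ref{main} applies. Arbitrary probabilities on finite sets follow by continuity.

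In general, the $A_x$ and $f_x$ involve only a countably generated $\sigma$-algebra on the state space. Choose successively finer finite partitions that generate it, with each $A_x$ a union of cells. Replace $f_x$ by its conditional expectation given the cells containing $X_1,\ldots,X_n$. By independence, this depends only on which balls lie in $A_x$ and on their cells. It is bounded by $b$, and converges almost surely to $f_x$ as the partition is refined.

For countably many regions, at most $nk$ scores are nonzero, so the partial sums converge boundedly.
\end{proof}

\begin{proof}[Proof of Corollary \ref{geom}]
Tile $\R^d$ by half-open cubes $Q_x$ of side $r$, and let $A_x$ be the concentric half-open cube of side $(2\ell+1)r$. Every point lies in $(2\ell+1)^d$ of the $A_x$.

For the covered volume, let $f_x$ be the covered fraction of $Q_x$. For the component count, let $f_x$ be the number of components of order $\ell$ whose point of least index lies in $Q_x$. This is at most $d^d$, since $Q_x$ splits into $d^d$ sets of diameter at most $r$. In both cases $f_x$ is determined by the points in $A_x$, so Theorem \ref{indep} applies.
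\end{proof}

\end{document}
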